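# A short proof of the Bonzom–Lionni theorem on gluings of octahedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonzom and Lionni proved that a connected orientable gluing of $b$ colored octahedra has at most $11b+3$ edges, and determined all gluings that attain this bound. We prove both statements by one elementary induction of about a page, which removes an arbitrary octahedron. The proof does not need orientability.

## 1. The theorem

We work with dual graphs. A **cube** is the graph on $\{0,1\}^3$ in which an edge has color $c\in\{1,2,3\}$ if it changes the $c$-th coordinate. For two colors $a\neq c$, the edges of these colors form two 4-cycles, the **$ac$-squares**.

A **gluing** $G$ is a connected graph obtained from $b$ disjoint cubes by adding a perfect matching of color $0$. Parallel edges are allowed. A **face of color $c$** is a cycle whose edges alternate between the colors $0$ and $c$. Let $F(G)$ be the total number of faces. For $b=0$ we admit one gluing, the **ring**: a closed $0$-edge without vertices, which has one face of each color.

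Each cube is dual to an octahedron divided into eight tetrahedra, and the $0$-edges specify which boundary triangles are identified. The resulting triangulation has $F(G)+6b$ edges, and it is orientable exactly when $G$ is bipartite.

Fix a cube $Q$ of $G$. Delete its twelve edges but keep its eight vertices. We call the components of what remains the **pieces** at $Q$. Every piece meets $Q$, since $G$ is connected. The pieces therefore partition the vertices of $Q$ into **blocks**, one for each piece.

We say that $Q$ is **split**, in direction $a\in\{1,2,3\}$, if its blocks are the four pairs of endpoints of its $a$-edges.

**Theorem 1.** *Every gluing $G$ of $b$ cubes, bipartite or not, satisfies*
$$F(G)\le 5b+3 .$$
*Equality holds if and only if every cube of $G$ is split. It is attained for every $b$.*

### Previous proofs

For bipartite gluings, this is the main theorem of Bonzom and Lionni [1]; see also [2, §3.3]. They encode gluings by decorated maps and study the effect of unhooking edges. They then classify the bonds around each cube, run an induction on the edges around a vertex of the map, and obtain a planarity condition from Euler's formula.

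Bonzom [3] (see also [4]) later gave a proof without decorated maps, valid for all building blocks homeomorphic to a ball. For a cube, being split is his *maximal 2-cut property*. His argument is a case analysis using edge flips and contractions. The contractions change the building block, so the induction runs over planar blocks in general.

### What is new

The contribution is the proof in Section 2, which is self-contained and stays within the class of gluings of cubes. It uses no maps, planarity or Euler formula. Its key point is Lemma 3: a cube with fewer than four pieces can be removed without disconnecting the gluing. This removal loses at most four faces, while the bound allows five. That one margin gives both the inequality and the equality case.

The proof also drops the bipartiteness assumption of [1, 3]. We do not reprove Bonzom's theorem for other building blocks.

Two ingredients are borrowed. The face count across 2-edge-cuts, equation (2) below, is standard [3, 4]. The strategy of deleting a subgraph and choosing a reconnection that preserves connectedness is used for other tensor models in [5, 6].

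Section 3 translates Theorem 1 into the exact form stated in [1]. Section 4 recovers the enumeration and the topology of the extremal gluings.

## 2. The proof

Let $P_a$ be the gluing of one cube whose $0$-edges are parallel to its $a$-edges. It has $4+2+2=8$ faces.

**Lemma 2.** *A gluing of one cube has at most $8$ faces, with equality only for $P_1,P_2,P_3$.*

*Proof.* Let the length of a face be its number of $0$-edges. The lengths sum to $12$. A face of length one consists of a $0$-edge and a parallel cube edge, so there are $p\le4$ such faces. Hence
$$F\le p+\frac{12-p}{2}\le 8 .$$
If equality holds, then $p=4$ and all other faces have length two. Take a $0$-edge, parallel to an $a$-edge say. For $c\ne a$, its face of color $c$ has length two, so the opposite $a$-edge in the same $ac$-square also has a parallel $0$-edge. Repeating this reaches all four $a$-edges. ∎

**Lemma 3.** *If there are at most three pieces at $Q$, then for some color $a$ the pieces together with the $a$-edges of $Q$ form a connected graph.*

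*Proof.* Suppose that this graph is disconnected for each $a\in\{1,2,3\}$. As there are at most three pieces, one of its components contains only one piece. The block $X_a$ of that piece is closed under moving along $a$-edges, and it is not the whole cube.

Suppose that $X_1$ meets both $12$-squares. Then it contains a $1$-edge of each, and hence an endpoint of every $2$-edge. So it meets the block $X_2$, and $X_1=X_2$. Being closed under colors $1$ and $2$, it is then the whole cube, which is false.

Thus $X_1$ lies in one $12$-square. Likewise it lies in one $13$-square, so it is the pair of endpoints of a $1$-edge. By symmetry, each $X_a$ is the pair of endpoints of an $a$-edge. These three distinct blocks cover only six vertices, so there is a fourth block, a contradiction. ∎

**Proof of Theorem 1.** We use induction on $b$. The statement holds for the ring. Let $b\geq1$, and let $Q$ be any cube of $G$.

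A path that starts at a vertex of $Q$ with its $0$-edge, and alternates between colors $0$ and $c$, first returns to $Q$ at a different vertex of the same block. So every block has at least two vertices, and there are at most four pieces.

*Case 1: there are at most three pieces.* Choose $a$ by Lemma 3. Delete the edges of $Q$ of the other two colors, recolor its $a$-edges with $0$, and suppress its eight vertices, which now have degree two. The result $G'$ is connected, so it is a gluing of $b-1$ cubes.

The number of faces of color $a$ is unchanged. For $c\ne a$, the faces of color $c$ in $G'$ arise from those in $G$ by two switches: in each $ac$-square of $Q$, replace the two $c$-edges by the two $a$-edges. A switch destroys at most two cycles and creates at least one. There are four switches in all, so by induction
$$F(G)\le F(G')+4\le 5b+2. \tag{1}$$
The inequality is strict and $Q$ is not split, as the theorem asserts.

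*Case 2: there are four pieces.* The blocks are then pairs $\{x_i,y_i\}$, for $1\le i\le4$. Let $P$ be the gluing consisting of $Q$ and the four $0$-edges $x_iy_i$. Close the $i$-th piece into a gluing $H_i$ by identifying $x_i$ with $y_i$ and suppressing the resulting vertex. A piece that is a single edge becomes the ring. If $H_i$ has $b_i$ cubes, then $\sum b_i=b-1$.

For each color $c$, the edges of colors $0$ and $c$ in the $i$-th piece form some cycles and one path from $x_i$ to $y_i$. This path closes into one face of $H_i$, so the piece contains $F(H_i)-3$ faces of $G$. The remaining faces of $G$ pass through $Q$ and correspond to the faces of $P$. Therefore
$$F(G)=F(P)+\sum_{i=1}^4\bigl(F(H_i)-3\bigr). \tag{2}$$
By Lemma 2 and induction, this is at most $8+5(b-1)=5b+3$. Equality holds exactly when $P$ is some $P_a$ and every cube of every $H_i$ is split in $H_i$.

The first condition says that $Q$ is split. For the second, a cube of $H_i$ has the same blocks in $G$ as in $H_i$, because $G$ arises from $H_i$ by inserting a connected graph into one $0$-edge. So equality holds exactly when every cube of $G$ is split.

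Finally, take $P=P_1$, any extremal $H_1$ with $b-1$ cubes, and rings for $H_2,H_3,H_4$. By (2), the resulting gluing attains the bound. ∎

## 3. The formulation in terms of maps

The equality case in [1] is stated in a different language. This section supplies the translation.

A **decorated map** $M$ is a connected graph made of:

- *square-vertices*, which are 4-cycles with sides colored $1,2,1,2$;
- *nodes*, called black vertices in [1];
- *links*, one joining each corner of each square-vertex to a node.

The links at each node are cyclically ordered. For a link $e$, let $\sigma e$ be the next link at its node. For $c=1,2$, let $\tau_c e$ be the link at the other end of the side of color $c$ that meets $e$. Put $\tau_3e=e$.

The number $F(M)$ is the total number of cycles of $\tau_1\sigma$, $\tau_2\sigma$ and $\sigma$. In other words, it counts the nodes and the faces of the two maps obtained by keeping the sides of only one color.

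For each link $e$, take two vertices $e^\circ,e^\bullet$. Join $e^\circ$ to $(\sigma e)^\bullet$ with color $0$, and to $(\tau_ce)^\bullet$ with color $c=1,2,3$. This gives a bipartite gluing $G$ with one cube for each square-vertex. Its faces of color $c$ are the cycles of $\tau_c\sigma$, so $F(G)=F(M)$. The construction is reversible: the links are the $3$-edges of $G$, and the nodes are its faces of color $3$.

A **2-bond** is a minimal edge cut with two edges. A cycle that contains one edge of a 2-bond contains the other.

**Theorem 4** (the main theorem as stated in [1]). *Among decorated maps with $b\ge 1$ square-vertices, the maximum of $F$ is $5b+3$. It is attained exactly by the maps that satisfy the following conditions.*

* **(A)** *At each square-vertex, either all four links are bridges, or for some $a\in\{1,2\}$ both pairs $\{e,\tau_ae\}$ are 2-bonds. Call the links of such a pair twins.*
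* **(B)** *Twins end at the same node.*
* **(C)** *No two pairs of twins alternate in the cyclic order at a node.*

Condition (C) is the planarity of the "vertical cut" of [1]. That cut consists of one-vertex maps whose loops are the pairs of twins, with bridges ignored.

*Proof.* By Theorem 1, it suffices to show that (A)–(C) hold exactly when all cubes are split.

Fix a square-vertex $Q$. Its four links cut the adjacent nodes into four *sectors* in total. Each sector runs from a link $e$ of $Q$ to the next link $e'$ of $Q$ at the same node, where possibly $e'=e$. Form $M_Q$ by deleting $Q$ and its links and making each sector a separate node, which keeps the links lying inside it.

In $G$, the sector from $e$ to $e'$ is the path of colors $0,3$ from $e^\circ$ to $(e')^\bullet$. The pieces at $Q$ are made of these four paths, the faces of color $3$ that avoid $Q$, and the other cubes. The graph $M_Q$ records which of these intersect. Hence $Q$ is split in direction $a$ exactly when

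1. the four sectors lie in different components of $M_Q$, and
2. every sector runs from a link $e$ to $\tau_ae$.

For $a=3$, these conditions together say that the four links are bridges. For $a=1,2$, condition 2 says that one pair $\{e,\tau_ae\}$ ends at a node $v$ and the other at a node $v'\ne v$.

Suppose that all cubes are split, and that $Q$ has direction $1$ or $2$. By condition 1, the nodes $v$ and $v'$ are not connected in $M-Q$, so each of the two pairs is an edge cut. It is minimal because its links lie on a triangle. This gives (A) and (B). A pair of twins alternating with a pair of $Q$ would connect two sectors through its own square-vertex. This gives (C).

Conversely, assume (A)–(C). A square-vertex with four bridges is split in direction $3$. Let $Q$ instead have two pairs of twins, ending at nodes $v$ and $v'$. These nodes lie in different components of $M-Q$, since otherwise some cycle would contain exactly one link of each pair. So condition 2 holds.

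If condition 1 fails, some path in $M_Q$ must therefore join the two sectors of one node, say $v$. In $M$ this path is a cycle that passes through $v$ once, along links $f,f'$ in different sectors. As $f$ is not a bridge, it has a twin by (A). The twin lies on the cycle and ends at $v$ by (B), so it is $f'$. This contradicts (C). ∎

## 4. Enumeration and topology

The remaining results of [1] follow from Case 2 of the proof. It shows that the extremal gluings other than the ring are exactly those obtained by inserting four extremal gluings into the four $0$-edges of some $P_a$. In particular, by induction, every extremal gluing is bipartite.

**Corollary 5.** *Let $a_b$ count the extremal gluings of $b$ cubes with a black–white bipartition and a marked $0$-edge, up to isomorphism, with $a_0=1$. Then $A(z)=\sum_b a_bz^b$ satisfies*
$$A(z)=1+3zA(z)^4,\qquad\text{so}\qquad a_b=\frac{3^b}{3b+1}\binom{4b}{b}.$$

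*Proof.* Let $Q$ be the cube containing the white end of the marked edge. Taking this vertex as the origin identifies $Q$ with $\{0,1\}^3$, which orders its four white vertices and hence its four pieces. Record the direction of $Q$ and the gluings $H_1,\dots,H_4$, each marked at the edge where it was closed.

These data can be chosen freely. They determine $G$, because only one way of inserting each marked edge respects the bipartition. Iterating gives a bijection with quaternary trees whose $b$ internal vertices each carry one of three colors. The formula is the Fuss–Catalan count of these trees. ∎

**Corollary 6.** *Every extremal gluing with $b\ge1$ triangulates the 3-sphere.*

*Proof.* The triangles of color $a$ cut the octahedron into two pyramids. In $P_a$, these two balls are glued along their whole boundaries by the mirror map, which gives $S^3$.

Inserting a gluing other than the ring into a $0$-edge of another amounts to slitting both triangulations along a triangle and identifying the two resulting boundary spheres. Each triangle is an embedded disc, since its three vertices have different color types. So this operation is a connected sum, as also observed in [1]. A connected sum of 3-spheres is a 3-sphere, and the claim follows by induction. ∎
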